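\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{THEalpha}{Theorem}
\renewcommand{\theTHEalpha}{\Alph{THEalpha}}
\newtheorem{CORalpha}[THEalpha]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Diff}{\textup{Diff}_0^\infty}
\newcommand{\Jac}{\operatorname{Jac}}
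\newcommand{\fp}{\operatorname{fp}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Global rigidity of commuting cylinder maps]{On global rigidity of commuting diffeomorphisms of the cylinder with a twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a $C^\infty$ twist map of the cylinder $\mathbb T\times\mathbb R$ with the intersection property, and let $K$ be a $C^\infty$ diffeomorphism isotopic to the identity, with a lift that commutes with a lift of $F$. We prove that either $F$ and $K$ have a common periodic point, or they are simultaneously $C^\infty$-conjugate to $(x+y,y)$ and $(x+\beta(y),y)$. If $K$ has no periodic point, then $\beta$ is an irrational constant. The maps are not assumed to be close to integrable ones or to preserve area, and no arithmetic condition is imposed. As an application we obtain a global rigidity theorem for a parabolic $\mathbb Z^2$-action on the two-torus.
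\end{abstract}
\maketitle

\section{Introduction}

This paper studies the simultaneous linearization of two commuting $C^\infty$ diffeomorphisms of the cylinder $\TT\times\RR$, $\TT=\RR/\ZZ$, when neither of them is assumed to be nearly integrable. The models are the linear twist and the translation,
\[U_0(x,y)=(x+y,y),\qquad T_\alpha(x,y)=(x+\alpha,y).\]
They generate the simplest $\ZZ^2$-action of parabolic type. Neither generator is rigid by itself, but Chen, Damjanovi\'c and Petkovi\'c \cite{CDP} showed that the pair is locally rigid in the following sense. Suppose that $\alpha$ is Diophantine, that $F$ has the intersection property, and that $K$ is Lipschitz semi-conjugate to the circle rotation by $\alpha$. If $F$ and $K$ commute and are close to $U_0$ and $T_\alpha$ on a strip, in a $C^\mu$ norm with $\mu$ large, then they are smoothly conjugate to $U_0$ and $T_\alpha$ on a smaller strip.

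That theorem is the analogue for the cylinder of Moser's local theorem on commuting circle diffeomorphisms \cite{Mo90}. On the circle, the closeness assumption was removed by Fayad and Khanin \cite{FK}, who built on the global theory of Herman \cite{He} and Yoccoz \cite{Yo}. This suggests the corresponding problem in dimension two.

\medskip
\noindent\textbf{Question.} \textit{Is the pair $(U_0,T_\alpha)$ globally rigid? That is, does the linearization theorem remain true when closeness to the model is replaced by the twist condition alone?}
\medskip

We prove that it does. Moreover, the Diophantine condition can be dropped, and the semi-conjugacy can be replaced by the absence of periodic points.

For higher rank abelian actions with hyperbolicity, global rigidity is well developed, see for instance \cite{FKS,RW}. For parabolic actions, the conjugacy theorems that we know of are perturbative and rest on a KAM scheme. Besides \cite{CDP}, they include the work of Damjanovi\'c, Fayad and Saprykina on affine actions on tori \cite{DFS} and that of Wang on homogeneous spaces of semisimple groups \cite{WZ}.

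The difficulty in the global problem is that nothing like Herman's theory is available on the cylinder. A twist map far from the integrable ones need not have any invariant circle, and a circle that does exist may fail to be differentiable, even when its rotation number is irrational \cite{WL}. A continuous foliation by invariant circles does not obviously help. For area-preserving twist maps, Arnaud and Zavidovique proved that such a foliation is $\frac12$-H\"older \cite{AZ}, see also \cite{AABZ}. Stronger regularity has recently been obtained for convex billiards foliated near the boundary \cite{OAI}. These results concern conservative systems, while our maps come with no invariant area form.

\subsection{Statement of results}
Let $\Diff(\TT\times\RR)$ be the group of $C^\infty$ diffeomorphisms of the cylinder isotopic to the identity. We use the same letter for a map and for a lift of it to $\RR^2$, and we put $\pi(x,y)=x$. Two elements of this group are said to \emph{commute} if their lifts commute.

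\begin{defn}
A map $F\in\Diff(\TT\times\RR)$ is a \emph{twist map} if $y\mapsto\pi F(x,y)$ is an increasing diffeomorphism of $\RR$ for every $x$. It has the \emph{intersection property} if every homotopically nontrivial simple closed curve meets its image.
\end{defn}

\begin{THEalpha}\label{ThmA}
Let $F,K\in\Diff(\TT\times\RR)$ commute, where $F$ is a twist map with the intersection property. Suppose that no point is periodic for both $F$ and $K$. Then there are a $C^\infty$ diffeomorphism $H$ of $\TT\times\RR$ and a function $\beta\in C^\infty(\RR)$ such that
\begin{equation}\label{eq_main}
H^{-1}\circ F\circ H=U_0,\qquad H^{-1}\circ K\circ H(x,y)=(x+\beta(y),y).
\end{equation}
If $K$ has no periodic point, then $H^{-1}\circ K\circ H=T_\alpha$ for some irrational $\alpha$.
\end{THEalpha}

\begin{Rem}
The number $\alpha$ may be Liouville. Also, the theorem shows that $F$ and $K$ preserve a common smooth area form, although none was given.
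\end{Rem}

The intersection property serves only to produce periodic orbits of $F$. Theorem \ref{ThmA} will follow from a statement that is local in the rotation number.

\begin{THEalpha}\label{ThmB}
Let $F,K\in\Diff(\TT\times\RR)$ commute, where $F$ is a twist map, and let $J\subset\RR$ be an open interval. Suppose that
\begin{enumerate}
\item[(i)] the rotation numbers of the periodic points of $F$ are dense in $J$;
\item[(ii)] no periodic point of $F$ with rotation number in $J$ is periodic for $K$.
\end{enumerate}
Then \eqref{eq_main} holds on $\TT\times J$, for some $\beta\in C^\infty(J)$ and some $C^\infty$ embedding $H$ of $\TT\times J$ onto an invariant annulus. If $J=\RR$, this annulus is the whole cylinder.
\end{THEalpha}

On the torus we obtain the global form of the local result for toral maps in \cite{CDP}. Here $U_0$ and $T_\alpha$ are regarded as maps of $\TT^2$.

\begin{CORalpha}\label{CorC}
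Let $F$ and $K$ be $C^\infty$ diffeomorphisms of $\TT^2$ with $FK=KF$, homotopic to $U_0$ and to the identity respectively. Suppose that $F$ lifts to a twist map of $\TT\times\RR$ with the intersection property, and that $K$ has no periodic point. Then $(F,K)$ is $C^\infty$-conjugate to $(U_0,T_\alpha)$ for some irrational $\alpha$.
\end{CORalpha}

\subsection{Remarks on the assumptions and the method}
The assumptions of Theorem \ref{ThmA} play the following roles.

$\bullet$ Common periodic points must be excluded. The non-integrable examples in \cite{CDP} are standard-like maps that commute with a rational translation.

$\bullet$ The intersection property cannot be omitted, as the pair $(x+y,y+\vep)$, $T_\alpha$ shows.

$\bullet$ The twist is essential. For Liouville $\alpha$ there are weakly mixing pseudo-rotations of the annulus \cite{FS}, and they commute with the identity.

$\bullet$ The lifts must commute. Indeed, the standard map commutes on the cylinder with $(x,y)\mapsto(x,y+1)$, which has no periodic point.

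A map that is semi-conjugate to an irrational rotation has no periodic point, so our assumption on $K$ is weaker than the one in \cite{CDP}. On the other hand, in \cite{CDP} the twist is needed only on a strip, and the intersection property only for almost horizontal circles. In this respect that theorem is not formally contained in ours. We do not treat the analytic category or higher dimensions.

The proof uses no KAM iteration. It has three parts.

First we construct invariant circles. Since $F$ has no variational principle, we use sub- and supersolutions, as in Angenent's work \cite{An}, to find periodic points of zero torsion. These points lie on a smooth curve and are permuted by $K$. Schwartz's version of the Denjoy argument \cite{Sc} then forces them to fill a circle. This gives a continuous invariant foliation.

Next we prove that the foliation is smooth. This is the main step. We turn $F$ into a second order differential equation, in the spirit of Moser's interpolation \cite{Mo86}, and use the positivity of an averaged index form, as in E.~Hopf's theorem \cite{Ho} and Bialy's work on billiards \cite{Bi}. This positivity needs no invariant volume. We test it on functions with a \emph{pole} along a leaf. The finite part of the form is then a positive semi-definite kernel on the space of leaves, whose leading coefficient is negative. As a result, finite differences of the leaves, of any order, satisfy a reverse Poincar\'e inequality.

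Finally we linearize the dynamics on all leaves at once. The divided differences of the rotation number form a weighted Gram kernel of the invariant densities, and mollifying this identity shows that the densities are smooth. The model for the last two steps is the regularity theory of L\"owner's monotone matrix functions \cite{Lo,Do}. Lemma \ref{Lem_L2} is close to Tsujii's estimates \cite{Ts}, and a topological linearization of circle families without mode locking is due to Parkhe \cite{Pa}.

\subsection{Structure of the paper}
Section \ref{sec_prelim} collects standard facts. The continuous foliation is built in Section \ref{sec_circles}, and Section \ref{sec_red} passes to a differential equation. Section \ref{sec_kernel} constructs the kernel, which is used in Section \ref{sec_induct} to prove that the foliation is smooth. Section \ref{sec_lin} completes the proofs. Two auxiliary statements are proved in the appendices.

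\section{Preliminaries}\label{sec_prelim}

\subsection{Twist maps}
Let $F$ be a twist map and $T(x,y)=(x+1,y)$. Define smooth functions $Y_0,Y_1$ by
\[F\big(x,Y_0(x,x')\big)=\big(x',Y_1(x,x')\big).\]
They are invariant under $(x,x')\mapsto(x+1,x'+1)$, they satisfy $\partial_{x'}Y_0>0>\partial_xY_1$, and they tend to $\pm\infty$ uniformly as $x'-x\to\pm\infty$. A sequence $(u_n)$ is the projection of an orbit if and only if
\[\Delta_n(u):=Y_0(u_n,u_{n+1})-Y_1(u_{n-1},u_n)=0\qquad\text{for all }n.\]
We call it a \emph{subsolution} if $\Delta(u)\geq0$ and a \emph{supersolution} if $\Delta(u)\leq0$.

For integers $p$ and $q\geq1$, not necessarily coprime, a point has \emph{type} $(p,q)$ if it is fixed by $G=T^{-p}F^q$. Since $\pi G-\pi\to\pm\infty$ uniformly as $y\to\pm\infty$, these points form a compact subset of the cylinder. They correspond to the solutions with $u_{n+q}=u_n+p$.

\begin{Lem}\label{Lem_sub}
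Among sequences with $u_{n+q}=u_n+p$, let $u^-\leq u^+$ be a subsolution and a supersolution. Then there is a least solution between them. The same holds for finite sequences with prescribed end points.
\end{Lem}
\begin{proof}
The function $\Delta_n$ increases with $u_{n\pm1}$. So, for small $\vep>0$, the map $u\mapsto u+\vep\Delta(u)$ preserves the order on the box $[u^-,u^+]$ and sends the box into itself. The iterates of $u^-$ increase to its least fixed point.
\end{proof}

If the graph of a continuous function $\eta$ is invariant, with induced circle homeomorphism $f$, then $\eta(x)=Y_0(x,f(x))=Y_1(f^{-1}(x),x)$. By the monotonicity of $f$, $Y_0$ and $Y_1$, the function $\eta$ is bounded and Lipschitz, with constants depending only on a bound for the rotation number. This is Birkhoff's estimate. If $\eta<\eta'$ are two invariant graphs, then $f<f'$. In that case the rotation number of $f'$ is strictly larger than that of $f$, provided that one of the two maps has an irrational rotation number or has only periodic points \cite{He}.

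We shall also use the Denjoy--Koksma inequality \cite{He}. Let $f$ be a circle homeomorphism with irrational rotation number $\omega$ and invariant probability $\mu$. If $p/q$ is a convergent of $\omega$, then $|\sum_{j<q}\phi\circ f^j-q\int\phi\,d\mu|\leq\operatorname{Var}\phi$.

\subsection{Finite parts}\label{sub_fp}
For $\phi\in C_c^\infty(\RR)$ and $a,a'\in\RR$, the Hadamard finite part is
\[\fp\!\int\frac{\phi(v)\,dv}{(v-a)(v-a')}:=-\int_0^1\!\!\int_\RR\phi''\big(s+\tau a+(1-\tau)a'\big)\log|s|\,ds\,d\tau.\]
It is smooth in $(a,a')$, including on the diagonal, and in any parameter on which $\phi$ depends smoothly. For $a\neq a'$ it is the principal value integral. If $\phi=1$ on an open interval containing $a$ and $a'$, it equals
\begin{equation}\label{eq_fpneg}
-\int\frac{1-\phi(v)}{(v-a)(v-a')}\,dv.
\end{equation}
Fix a smooth even function $\zeta$ that vanishes near $0$ and equals $1$ outside $[-1,1]$. Then, as $\delta\to0$,
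\begin{equation}\label{eq_fpdiag}
\int\zeta\Big(\frac{v-a}{\delta}\Big)^2\frac{\phi(v)\,dv}{(v-a)^2}=\frac{\phi(a)}{\delta}\int\frac{\zeta(s)^2}{s^2}\,ds+\fp\!\int\frac{\phi(v)\,dv}{(v-a)^2}+O(\delta).
\end{equation}

\section{Invariant circles and the commutativity}\label{sec_circles}

From here on, $F$, $K$ and $J$ are as in Theorem \ref{ThmB}. The goal of this section is the following.

\begin{Pro}\label{Pro_fol}
There is a continuous, strictly increasing family $(\Gamma_\omega)_{\omega\in J}$ of Lipschitz graphs, invariant under $F$ and $K$, such that $F$ has rotation number $\omega$ on $\Gamma_\omega$. Moreover:
\begin{enumerate}
\item[(a)] If $\omega=p/q$, then $\Gamma_\omega$ is smooth, $F^q=\mathrm{id}$ and $\Jac F^q=1$ on $\Gamma_\omega$, and $K$ is minimal on $\Gamma_\omega$.
\item[(b)] If $\omega\notin\QQ$, there is $\vep>0$ such that $\Jac F^n\geq\vep$ on $\Gamma_\omega$ for infinitely many $n\geq1$.
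\end{enumerate}
\end{Pro}

\begin{Lem}\label{Lem_torsion}
If $F$ has a point of type $(p,q)$, then there is a nonempty compact set $Z\subset\TT\times\RR$ of such points, invariant under $F$ and $K$, on which $\partial_y(\pi G)>0$.
\end{Lem}
\begin{proof}
At a solution $u$ with $u_{n+q}=u_n+p$, the derivative of $\Delta$ is an irreducible $q\times q$ matrix with nonnegative off-diagonal entries. It therefore has a real eigenvalue $\lambda(u)$ with a positive eigenvector $\psi$.

We claim that $\lambda\leq0$ for some solution. Suppose that $\lambda(u)>0$. For small $\vep>0$, the sequence $u^-=u+\vep\psi$ satisfies $\Delta(u^-)>0$ and $u^-\leq u+1$. Let $u'$ be the least solution between $u^-$ and $u+1$. It lies strictly above $u^-$. If $\lambda(u')>0$, with eigenvector $\psi'$, then $u'-\vep'\psi'$ is a supersolution above $u^-$ for small $\vep'>0$. Lemma \ref{Lem_sub} would then give a smaller solution. This proves the claim.

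Let $z_0$ be the initial point of a solution with $\lambda\leq0$, and put $\xi_n=\partial_y(\pi F^n)(z_0)$. Then $\xi_0=0<\xi_1$, and $\xi$ solves the linearized recurrence $a_n\xi_{n-1}+b_n\xi_n+c_n\xi_{n+1}=0$, where $a_n,c_n>0$. The ratios $R_n=\xi_n/\psi_n$ satisfy
\[c_n\psi_{n+1}(R_{n+1}-R_n)=a_n\psi_{n-1}(R_n-R_{n-1})-\lambda\psi_nR_n.\]
So they increase, and $\xi_n>0$ for all $n\geq1$.

Now lift the action of $DF$ on directions to real angles, in such a way that the vertical angle $\frac\pi2$ is sent into $(-\frac\pi2,\frac\pi2)$. The lifted maps are increasing and commute with the translation by $\pi$. For $z$ of type $(p,q)$, let the torsion $\tau(z)$ be the translation number of the lift of $DG(z)$. It is continuous and $F$-invariant. Since $\xi_n>0$, the images of the vertical at $z_0$ stay in $(-\frac\pi2,\frac\pi2)$, so $\tau(z_0)=0$. Conversely, $DG(z)$ always sends $\frac\pi2$ to a smaller angle, and if this angle is at most $-\frac\pi2$ then $\tau(z)\leq-\pi$. Hence $\tau(z)=0$ implies $\partial_y(\pi G)(z)>0$.

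The lifts of $DF$ and $DK$ to angles commute up to a constant. So $K$ preserves the compact set of points of type $(p,q)$, and $\tau\circ K-\tau$ is constant on it. The constant is zero because $\tau$ is bounded. We take $Z=\{\tau=0\}$.
\end{proof}

The next lemma is Schwartz's argument \cite{Sc}. Note that the curve is not assumed to be invariant, and that $K$ is not assumed to preserve any order on $\Lambda$.

\begin{Lem}\label{Lem_Schwartz}
Let $N$ be a smooth embedded one-dimensional submanifold of the cylinder, and let $\Lambda\subset N$ be an infinite compact minimal set of $K$. Then $\Lambda$ is a finite union of circles.
\end{Lem}
\begin{proof}
The set $\Lambda$ is perfect. Let $\varphi$ be $K|_N$ followed by the projection of a tubular neighborhood onto $N$. This map is defined and smooth near $\Lambda$, and it equals $K$ on $\Lambda$. Computing difference quotients along $\Lambda$ shows that $\varphi'\neq0$ on $\Lambda$. So there is $\delta>0$ with the following property. On every arc of radius $\delta$ centered on $\Lambda$, the map $\varphi$ is a diffeomorphism, $\log|\varphi'|$ is uniformly Lipschitz, and a point is in $\Lambda$ if and only if its image is.

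If $\Lambda$ is open in $N$, we are done. Otherwise $\Lambda$ has empty interior in $N$, by minimality, and so it is a Cantor set. Call a \emph{short gap} a component of $N\setminus\Lambda$ of length less than $\delta$ with both ends in $\Lambda$. Among the points of $\Lambda$ that are isolated on one side, all but finitely many bound a short gap. Since $\Lambda$ contains no periodic point of $K$, we can choose $z\in\Lambda$ such that $K^nz$ bounds a short gap $I_n$ for every $n\geq0$. Then $\varphi(I_n)=I_{n+1}$. Each gap occurs at most twice, so $\sum|I_n|<\infty$. By bounded distortion, $\sum|D\varphi^n(z)|<\infty$.

By induction on $n$, it follows that on a small arc $I$ centered at $z$ all iterates $\varphi^n$ are defined and $|D\varphi^n|\leq2|D\varphi^n(z)|$. Choose $n$ with $|D\varphi^n(z)|<\frac14$ and with $K^nz$ in the middle half of $I$. Then $\varphi^n$ is a contraction of $I$ into itself, and $K^{jn}z$ converges to a periodic point of $K$ in $\Lambda$. This is a contradiction.
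\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro_fol}]
\emph{Rational circles.} Suppose that $F$ has a point of type $(p,q)$, with $r=p/q\in J$. The set $Z$ of Lemma \ref{Lem_torsion} lies in
\[N=\{\pi G=\pi,\ \partial_y(\pi G)>0\},\]
which is a smooth curve and locally a graph. By (ii), a minimal set $\Lambda\subset Z$ of $K$ is infinite. By Lemma \ref{Lem_Schwartz}, it is a union of circles. A circle contained in $Z$ is a component of $N$, hence a smooth graph. Its image under $F$ is another such graph, so it is equal to the circle or disjoint from it. It cannot lie strictly above or below, because $F^q$ fixes the circle. Thus every circle in $Z$ is $F$-invariant. There is only one of them, since two disjoint invariant graphs of periodic points have different rotation numbers. We call it $\Gamma_r$. The map $K$ is minimal on $\Gamma_r=\Lambda$.

By (i), the graphs $\Gamma_r$ exist for a dense set of $r\in J$. They increase with $r$ and are locally equi-Lipschitz. For $\omega\in J$, let $\Gamma^-_\omega\leq\Gamma_\omega^+$ be their limits as $r$ tends to $\omega$ from below and from above. These are graphs, invariant under $F$ and $K$, with rotation number $\omega$. If $\omega$ is rational, they contain periodic points. Hence $\Gamma_r$ exists for every $r\in J\cap\QQ$.

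For such $r$, the graph $\Gamma^\pm_r$ must meet $\Gamma_r$, as they have the same rotation number. The intersection is closed and $K$-invariant, so $\Gamma_r^\pm=\Gamma_r$. The function $\Jac G$ is $K$-invariant on the fixed set of $G$, so it is constant on $\Gamma_r$. If the constant were not $1$, then $\Gamma_r$ would be an attractor or a repeller. This is impossible, because it is a limit of other invariant circles. We have proved (a).

\emph{Irrational circles.} Let $\omega\notin\QQ$. The invariant probability on $\Gamma_\omega^\pm$ is a limit of periodic measures on the circles $\Gamma_r$. By (a), $\log\Jac F$ has zero integral with respect to it. The Denjoy--Koksma inequality then shows that $\log\Jac F^{q_j}$ is bounded on $\Gamma^\pm_\omega$, where $q_j$ are the denominators of the convergents of $\omega$.

It remains to see that $\Gamma_\omega^-=\Gamma^+_\omega$. The two graphs meet, because they have the same irrational rotation number. If they differ, let $D$ be a component of the open region between them. Its projection is a wandering arc, so the sets $F^n(D)$ are pairwise disjoint. As the graphs are Lipschitz, $\sum\operatorname{diam}F^n(D)<\infty$. Hence $\log\Jac F^{q_j}$ is bounded on $D$ as well, and the areas of the sets $F^{q_j}(D)$ are bounded below. This contradiction proves (b) and the continuity of the family.
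\end{proof}

\section{Reduction to a second order equation}\label{sec_red}

Let $\cA$ be the open annulus $\bigcup_{\omega\in J}\Gamma_\omega$. On its lift put $x_n=\pi F^n$.

\begin{Lem}\label{Lem_nocp}
For $m<n$, the form $dx_m\wedge dx_n$ is a positive multiple of $dx\wedge dy$ on $\cA$.
\end{Lem}
\begin{proof}
At a given point, let $(1,w_0)$ be a limit of secant directions of the graph through it. Its images under $DF^n$ are positive multiples of vectors $(1,w_n)$. In the bases $\big((1,w_n),(0,1)\big)$, the matrices of $DF$ along the orbit are upper triangular with three positive entries. So $\partial_yx_n>0$ for $n\geq1$. The general case follows by composing with $F^m$.
\end{proof}

Let $\phi(t)=\exp(-1/(4-t^2))$ for $|t|<2$, and $\phi(t)=0$ otherwise. Put $\phi_n(t)=\phi(t-n)/\sum_m\phi(t-m)$. The function $\phi$ is strictly log-concave on $(-2,2)$. Hence $\phi_m\phi_n'-\phi_n\phi_m'\geq0$ for $m<n$, with strict inequality where $\phi_m$ and $\phi_n$ are both positive. For $z$ in the lift of $\cA$, define
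\[x(z,t)=\sum_n\phi_n(t)\,x_n(z),\qquad v(z,t)=\partial_tx(z,t),\qquad\Psi_t=\big(x(\cdot,t),v(\cdot,t)\big).\]
Then $\Psi_t$ commutes with $T$, and $\Psi_{t+1}=\Psi_t\circ F$. By Lemma \ref{Lem_nocp},
\[dx\wedge dv=\sum_{m<n}(\phi_m\phi_n'-\phi_n\phi_m')\,dx_m\wedge dx_n>0.\]
On each $\Gamma_\omega$ the function $x(\cdot,t)$ is increasing and bi-Lipschitz, so $\Psi_t(\Gamma_\omega)$ is a Lipschitz graph. The height of this graph over a given point is continuous and locally injective in $\omega$, hence strictly increasing. Thus $\Psi_t$ is a diffeomorphism of $\cA$ onto an open annulus.

Write $\bx=(x,t)\in\TT^2$. Let $\cU\subset\TT^2\times\RR$ be the open set of points $(\bx,v)$ with $(x,v)\in\Psi_t(\cA)$. The curves $t\mapsto\Psi_t(z)$ are the orbits of a smooth vector field on $\cU$ of the form
\[X=\partial_t+v\,\partial_x+g(\bx,v)\,\partial_v.\]
Its flow $\Phi^s$ has return map $\Psi_0F\Psi_0^{-1}$ to the slice $\{t=0\}$. The maps $\Psi_tK\Psi_t^{-1}$ define a diffeomorphism of $\cU$ that commutes with the flow. Let $\cH$ be the group generated by this diffeomorphism and the flow.

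The set $\cU$ is foliated by $\cH$-invariant tori, the \emph{leaves}
\[\cL_c=\{v=\eta_c(\bx)\},\qquad\text{which we label by}\quad c=\int_{\TT^2}\eta_c\,d\bx.\]
Let $\omega(c)$ be the rotation number of $\cL_c$, and call the leaf rational if $\omega(c)\in\QQ$. Let $I:\cU\to\RR$ be the continuous function equal to $c$ on $\cL_c$. The functions $\eta_c$ are locally equi-Lipschitz, and they satisfy
\begin{equation}\label{eq_Burgers}
\partial_t\eta_c+\eta_cW_c=g(\bx,\eta_c),\qquad W_c:=\partial_x\eta_c.
\end{equation}
We identify each leaf with $\TT^2$ by projection.

A rational leaf is smooth and consists of closed orbits. Along each of them $\int W_c\,dt=0$, because the return map is the identity on the leaf, and $\int g_v\,dt=0$, because its Jacobian is $1$. So there is a smooth function $\sigma_c>0$ on $\TT^2$ with
\begin{equation}\label{eq_sigma}
(\partial_t+\eta_c\partial_x)\log\sigma_c=g_v(\bx,\eta_c)-W_c.
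\end{equation}

\section{A positive semi-definite kernel}\label{sec_kernel}

Let $D=X+g_v$. Since $g_v$ is the divergence of $X$, we have $\int D\varphi=0$ for compactly supported $\varphi$. All integrals over $\cU$ are taken with respect to $d\bx\,dv$.

\begin{Lem}\label{Lem_Hopf}
For every $\varphi\in C_c^\infty(\cU)$ we have $Q(\varphi):=\int(D\varphi)^2+g_x\varphi^2\geq0$.
\end{Lem}
\begin{proof}
At a point of $\cL_c$, let $W$ be the upper right Dini derivative of $\eta_c$ in $x$. This is a locally bounded Borel function on $\cU$. The derivative of the flow carries limits of secant directions to limits of secant directions and preserves their order. So along every orbit $W$ is the slope of a solution of the variational equation, and therefore
\[XW=g_x+g_vW-W^2.\]
A direct computation gives
\[(D\varphi)^2+g_x\varphi^2=(D\varphi-W\varphi)^2+D(W\varphi^2).\]
The last term has zero integral. To see this, differentiate at $s=0$ the identity $\int(W\varphi^2)\circ\Phi^s\,\Jac\Phi^s=\int W\varphi^2$.
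\end{proof}

Fix a parameter $c_0$. Choose $\vep_0>0$ and $\chi\in C_c^\infty(\cU)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|v-\eta_{c_0}|\leq2\vep_0\}$. For $|a-\eta_{c_0}(\bx)|\leq\vep_0$ and $w\in\RR$, put
\[P(\bx,v;a,w)=X\chi+\chi\Big(w+g_v(\bx,v)-\frac{g(\bx,v)-g(\bx,a)}{v-a}\Big).\]
Define
\[b(\bx;a,w;a',w')=\fp\!\int\frac{P(\bx,v;a,w)\,P(\bx,v;a',w')+g_x\chi^2}{(v-a)(v-a')}\,dv.\]
By Section \ref{sub_fp}, the function $b$ is smooth, and it is affine in $w$ and in $w'$. By \eqref{eq_fpneg}, there is $\kappa>0$ such that
\begin{equation}\label{eq_neg}
\partial_w\partial_{w'}b=-\int\frac{1-\chi^2}{(v-a)(v-a')}\,dv\leq-\kappa.
\end{equation}
For $c$ and $c'$ near $c_0$, let
\[B(c,c')=\int_{\TT^2}b(\bx;\eta_c,W_c;\eta_{c'},W_{c'})\,d\bx.\]

\begin{Pro}\label{Pro_kernel}
If $\cL_{c_1},\dots,\cL_{c_n}$ are rational leaves close to $\cL_{c_0}$, then
\[\sum_{i,j}\alpha_i\alpha_jB(c_i,c_j)\geq0\qquad\text{for all }\alpha_1,\dots,\alpha_n\in\RR.\]
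\end{Pro}
\begin{proof}
We may assume that the $c_i$ are distinct. Write $\eta_i,W_i,\sigma_i$ for the data of $\cL_{c_i}$, and put $r_i=v-\eta_i$ and $P_i=P(\bx,v;\eta_i,W_i)$. By \eqref{eq_Burgers},
\[Xr_i=\Big(\frac{g(\bx,v)-g(\bx,\eta_i)}{v-\eta_i}-W_i\Big)r_i,\qquad\text{so that}\qquad D\Big(\frac{\chi}{r_i}\Big)=\frac{P_i}{r_i}.\]
By \eqref{eq_sigma}, the smooth function $X\log|r_i/\sigma_i|$ vanishes on $\cL_{c_i}$. We write it as $r_ie_i$, with $e_i$ smooth.

For small $\delta>0$ put $s_i=r_i/(\delta\sigma_i)$ and $\varphi_i=\chi\,\zeta(s_i)/r_i\in C_c^\infty(\cU)$. Then
\[D\varphi_i=\zeta(s_i)\frac{P_i}{r_i}+E_i,\qquad E_i=\chi\,s_i\zeta'(s_i)\,e_i.\]
The function $E_i$ is bounded uniformly in $\delta$, and it is supported where $|r_i|\leq\delta\sigma_i$. We show that the bilinear form of $Q$ satisfies $Q(\varphi_i,\varphi_j)\to B(c_i,c_j)$ as $\delta\to0$. Lemma \ref{Lem_Hopf}, applied to $\sum\alpha_i\varphi_i$, then finishes the proof.

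If $i\neq j$, the terms containing $E_i$ or $E_j$ are $O(\delta)$. The remaining term tends to the principal value integral, which is $B(c_i,c_j)$.

Let $i=j$. The integral of $E_i^2$ is $O(\delta)$. For each $\bx$, the cross term is
\[2\int E_i\,\zeta(s_i)\frac{P_i}{r_i}\,dv=2\int\zeta\zeta'(s)\,(\chi e_iP_i)(\bx,\eta_i+\delta\sigma_is)\,ds=O(\delta),\]
because $\zeta\zeta'$ is odd. On the leaf we have $P_i=W_i$. So \eqref{eq_fpdiag} gives
\[Q(\varphi_i)=\frac1\delta\int\frac{\zeta(s)^2}{s^2}\,ds\int_{\TT^2}\frac{W_i^2+g_x(\bx,\eta_i)}{\sigma_i}\,d\bx+B(c_i,c_i)+O(\delta).\]
The divergent term is zero. Indeed, \eqref{eq_sigma} and the $x$-derivative of \eqref{eq_Burgers} give
\[\frac{W_i^2+g_x(\bx,\eta_i)}{\sigma_i}=\partial_t\Big(\frac{W_i}{\sigma_i}\Big)+\partial_x\Big(\frac{\eta_iW_i}{\sigma_i}\Big).\qedhere\]
\end{proof}

\section{Inductive lemma and smoothness of the foliation}\label{sec_induct}

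We keep $c_0$ fixed. All parameters below lie in a small interval around $c_0$, and the constants $C$ do not depend on them. We write $\|\cdot\|$ for the norm of $L^2(\TT^2)$ and $H^1$ for $H^1(\TT^2)$.

Every $\gamma\in\cH$ preserves the regions $\{I<c\}$. Hence
\begin{equation}\label{eq_region}
\int_{I<c}\Theta=\int_{I<c}(\Theta\circ\gamma)\Jac\gamma\qquad\text{for all }\Theta\in C_c^\infty(\cU).
\end{equation}
We call $d\in L^2(\TT^2)$ \emph{equivariant} if the signed measure $\nu=d(\bx)\,d\bx$ on $\cL_{c_0}$ satisfies
\begin{equation}\label{eq_equiv}
\int\Theta\,d\nu=\int(\Theta\circ\gamma)\Jac\gamma\,d\nu\qquad\text{for all }\gamma\in\cH,\ \Theta\in C_c^\infty(\cU).
\end{equation}

\subsection{First differences}
\begin{Lem}\label{Lem_first}
For $c<c'$ near $c_0$, the function $d_{c,c'}=(\eta_{c'}-\eta_c)/(c'-c)$ satisfies
\[\|d_{c,c'}\|_{H^1}\leq C,\qquad C^{-1}\leq d_{c,c'}\leq C.\]
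The group $\cH$ acts minimally on $\cL_{c_0}$, and there is a continuous positive equivariant function. Proposition \ref{Pro_kernel} holds for all leaves near $\cL_{c_0}$, rational or not.
\end{Lem}
\begin{proof}
Write $d=d_{c,c'}$, and suppose first that both leaves are rational. We have $B(c,c)-2B(c,c')+B(c',c')\geq0$. Express the integrand as a double integral of second derivatives of $b$ along the segment from $(\eta_c,W_c)$ to $(\eta_{c'},W_{c'})$. The slopes are bounded, so \eqref{eq_neg} gives
\[0\leq-\kappa\|\partial_xd\|^2+C\|d\|\big(\|\partial_xd\|+\|d\|\big).\]
Hence $\|\partial_xd\|\leq C\|d\|$. By \eqref{eq_Burgers},
\begin{equation}\label{eq_along}
|(\partial_t+\eta_c\partial_x)\,d|\leq Cd,
\end{equation}
so $\|d\|_{H^1}\leq C\|d\|$. Now $d>0$ and $\int d=1$. Since $H^1$ embeds compactly in $L^2$, we have $\|d\|\leq\vep\|d\|_{H^1}+C_\vep\int d$ for every $\vep>0$. Therefore $\|d\|_{H^1}\leq C$.

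Rational leaves are dense, so this bound holds for all $c<c'$. Thus $c\mapsto\eta_c$ is Lipschitz with values in $H^1$. In particular $B$ is continuous, and Proposition \ref{Pro_kernel} extends to all leaves.

For some $t$, the function $d(\cdot,t)$ is bounded in $H^1(\TT)$, hence uniformly. By \eqref{eq_along}, $d\leq C$ everywhere. Next take two points of a slice at distance $\delta$, and follow their orbits on $\cL_c$ for a time $\tau\leq1$. They stay $C\delta$-close. Averaging in time and using the Cauchy--Schwarz inequality, we see that the values of $d$ at the two points differ by at most $C\tau+C(\delta/\tau)^{1/2}$. With $\tau=\delta^{1/3}$, this shows that the functions $d_{c,c'}$ are bounded in $C^{1/3}(\TT^2)$.

Let $d_*$ be any uniform limit of them as $c,c'\to c_0$. Then $d_*\geq0$ and $\int d_*=1$. Taking differences in \eqref{eq_region} shows that $d_*$ is equivariant. The leaves are equi-Lipschitz, so $(c'-c)\,d_{c,c'}$ is comparable to the distance from a point of $\cL_c$ to $\cL_{c'}$. Each $\gamma\in\cH$ changes this distance by a bounded factor. Hence the zero set of $d_*$ is $\cH$-invariant.

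We now show that $\cH$ is minimal on $\cL_{c_0}$. For a rational leaf this follows from Proposition \ref{Pro_fol}(a). Suppose that the leaf is irrational and that the return map is not minimal. Then its wandering arcs are dense. Let $A$ be the set swept by such an arc in one unit of time, and let $\nu=d_*\,d\bx$. The sets $\Phi^n(A)$ are pairwise disjoint. By \eqref{eq_equiv} and Proposition \ref{Pro_fol}(b),
\[\nu(\Phi^nA)=\int_A\Jac\Phi^n\,d\nu\geq\vep\,\nu(A)\]
for some $\vep>0$ and infinitely many $n$. So $\nu(A)=0$. Thus $d_*$ vanishes on a dense set, which is impossible.

By minimality, every limit $d_*$ is positive. The lower bound for $d_{c,c'}$ follows by compactness.
\end{proof}

\begin{Lem}\label{Lem_unique}
If $d\in H^1$ is equivariant and $\int d=0$, then $d=0$.
\end{Lem}
\begin{proof}
Let $d_*$ be continuous, positive and equivariant. Then $d/d_*$ is invariant almost everywhere under each element of $\cH$. Its restriction to almost every slice is continuous, and the flow on the leaf is bi-Lipschitz. So $d/d_*$ agrees almost everywhere with a continuous invariant function. This function is constant by minimality, and the constant is zero.
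\end{proof}

\subsection{Differences of higher order}
For $k\geq1$, consider the following property.

\smallskip
\noindent$(\mathrm P_k)$ \emph{On some interval $J_k$ around $c_0$, the map $c\mapsto\eta_c$ belongs to $W^{k,\infty}(J_k;H^1)$, and the function $I$ is of class $W^{k,\infty}$ on $I^{-1}(J_k)$.}
\smallskip

Lemma \ref{Lem_first} gives $(\mathrm P_1)$, together with $C^{-1}\leq\partial_vI\leq C$. Under $(\mathrm P_k)$, the derivatives $\partial_c^j\eta$ with $j\leq k$ are therefore bounded.

\begin{Pro}\label{Pro_induct}
For $k\geq2$, property $(\mathrm P_{k-1})$ implies $(\mathrm P_k)$.
\end{Pro}
\begin{proof}
Let $\nabla_h$ be the forward difference quotient in $c$ with step $h>0$. For given $c$ and $h$, put
\[d=\nabla_h^k\eta_c,\qquad e=\partial_xd=\nabla_h^kW_c,\qquad S=1+\sum_{j=1}^{k-1}|\nabla^j_hW_c|+h|e|.\]
By $(\mathrm P_{k-1})$, we have $\|S\|\leq C$, $h|d|\leq C$, and $|\nabla_h^j\eta_c|\leq C$ for $j<k$.

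\emph{Step 1: a chain rule.} Let $\theta(a,w)=\theta_0(a)+\theta_1(a)w$, with $\theta_0$ and $\theta_1$ smooth. We claim that, at almost every $\bx$,
\begin{equation}\label{eq_chain}
\Big|\nabla_h^k\big[\theta(\eta_c,W_c)\big]-\partial_a\theta(\eta_c,W_c)\,d-\theta_1(\eta_c)\,e\Big|\leq CS\,\|\theta_0,\theta_1\|_{C^{k+1}}.
\end{equation}
Let $a(s)$ and $w(s)$ be the polynomials of degree at most $k$ that interpolate $\eta_s$ and $W_s$ at $s=c,c+h,\dots,c+kh$. Then $a^{(k)}=d$ and $w^{(k)}=e$. On $[c,c+kh]$, Newton's formula gives
\[|a-\eta_c|\leq Ch,\quad|w-W_c|\leq ChS,\quad|w|\leq C,\quad|a^{(j)}|\leq C,\quad|w^{(j)}|\leq CS\]
for $1\leq j<k$. The difference quotient in \eqref{eq_chain} is an average of the $k$-th derivative of $\theta(a(s),w(s))$ over this interval. As $\theta$ is affine in $w$, this derivative equals $\partial_a\theta(a,w)\,d+\theta_1(a)\,e+O(S)$. Replacing $(a,w)$ by $(\eta_c,W_c)$ produces an error $O(hS|d|+h|e|)=O(S)$. This proves the claim.

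\emph{Step 2: the reverse Poincar\'e inequality.} The kernel $B$ is positive semi-definite, so applying $\nabla_h^k$ in both variables gives a nonnegative number on the diagonal. Use \eqref{eq_chain} in each of the two pairs of variables of $b$. By \eqref{eq_neg}, we obtain
\[0\leq-\kappa\|e\|^2+C\big(\|d\|+\|S\|\big)\big(\|e\|+\|d\|+\|S\|\big).\]
Hence $\|e\|\leq C(1+\|d\|)$. We may also apply \eqref{eq_chain} to $\partial_t\eta_c=g(\bx,\eta_c)-\eta_cW_c$. Altogether,
\begin{equation}\label{eq_reverse}
\|d\|_{H^1}\leq C(1+\|d\|).
\end{equation}

\emph{Step 3: $\|d\|$ is bounded for $c$ near $c_0$ and $h$ small.} If not, there are $c_n\to c_0$ and $h_n\to0$ for which the corresponding functions satisfy $\|d_n\|\to\infty$. By \eqref{eq_reverse}, a subsequence of $d_n/\|d_n\|$ converges in $L^2$ to a nonzero function $d_\infty\in H^1$. Since $\int\eta_c=c$ and $k\geq2$, we have $\int d_\infty=0$.

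The left side of \eqref{eq_region} is $\int\widehat\Theta(\bx,\eta_c)\,d\bx$, where $\widehat\Theta$ is a primitive of $\Theta$ in $v$. The right side has the same form. Applying $\nabla_{h_n}^k$ and \eqref{eq_chain} to both sides, we get
\[\int\Theta(\bx,\eta_{c_n})\,d_n\,d\bx=\int\big((\Theta\circ\gamma)\Jac\gamma\big)(\bx,\eta_{c_n})\,d_n\,d\bx+O(1).\]
So $d_\infty$ is equivariant, contrary to Lemma \ref{Lem_unique}.

Thus the $k$-th difference quotients are bounded in $H^1$ on some interval $J_k$ around $c_0$. This is the first half of $(\mathrm P_k)$.

\emph{Step 4: regularity of $I$.} Let $M(c,t)$ be the essential supremum of $|\partial_c^k\eta|$ over $x$. Since $H^1(\TT)\subset L^\infty(\TT)$, we have $\int_0^1M(c,t)^2\,dt\leq C$ for almost every $c\in J_k$. The function $v\mapsto I(\bx,v)$ is the inverse of $c\mapsto\eta_c(\bx)$. The latter has bounded derivatives up to order $k-1$, and its first derivative is bounded below. So $\partial_v^kI$ is a function, and
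\[|\partial_v^kI|\leq C\big(1+M(I,t)\big)\qquad\text{almost everywhere.}\]
Since $I$ is constant on orbits, it follows that
\[\int_0^1|\partial_v^kI(\Phi^tz)|\,dt\leq C\]
for almost every $z$ in the slice $\{t=0\}$ with $I(z)\in J_k$. By Lemma \ref{Lem_rot}, $I$ is locally of class $W^{k,\infty}$ on this part of the slice. By invariance, the same holds on $I^{-1}(J_k)$. Shrinking $J_k$ gives $(\mathrm P_k)$.
\end{proof}

As $c_0$ and $k$ are arbitrary, $I$ is smooth on $\cU$ and $\partial_vI>0$. Equivalently, $\eta_c(\bx)$ is smooth in $(\bx,c)$ and $\partial_c\eta>0$.

\section{Linearization on the leaves}\label{sec_lin}

We now have a smooth family of flows $\dot x=\eta_c(x,t)$ on $\TT^2$. On any fixed slice, let $F_c$ be the return map and $K_c$ the map induced by $K$. These are smooth families of commuting circle diffeomorphisms, and $\partial_cF_c>0$. In this section, constants are uniform for $c$ in a compact set and for all slices.

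Each leaf carries a unique $\cH$-invariant probability $\mu_c$. Indeed, $F_c$ is uniquely ergodic on an irrational leaf, and $K_c$ is uniquely ergodic on a rational one. By uniqueness, $\mu_c$ depends continuously on $c$. When it has a density, we denote the density by $\rho_c$.

If $\omega(c)=p/q$, then $F_c^q(x)=x+p$. Put
\begin{equation}\label{eq_xi}
\xi(x)=\partial_cF_c^q(x)=\sum_{j=0}^{q-1}\frac{(\partial_cF_c)(F_c^jx)}{DF_c^{j+1}(x)}>0.
\end{equation}
Differentiating the relation $K_cF_c^q=F_c^qK_c$ in $c$ gives $\xi\circ K_c=DK_c\cdot\xi$. In the same way, $\xi\circ F_c=DF_c\cdot\xi$. So $\rho_c$ exists and is smooth, and on the slice it is a constant multiple of $1/\xi$.

Whenever $\rho_c$ exists, the form $\rho_c\,(dx-\eta_c\,dt)$ is closed and cohomologous to $dx-\omega(c)\,dt$. We integrate the wedge product of two such forms. For $c\neq c'$, this gives
\begin{equation}\label{eq_Loewner}
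\frac{\omega(c')-\omega(c)}{c'-c}=\int_{\TT^2}A(\bx,c,c')\,\rho_c\,d\mu_{c'},\qquad A=\frac{\eta_{c'}-\eta_c}{c'-c}.
\end{equation}
The function $A$ is smooth and positive, including at $c=c'$. The identity holds if $\rho_c$ and $\rho_{c'}$ are both in $L^2$. It also holds if $\rho_c$ is smooth and $c'$ is arbitrary, as one sees by integrating the closed form along the flow of $\cL_{c'}$.

\begin{Lem}\label{Lem_L2}
For almost every $c$, the density $\rho_c$ exists and $\|\rho_c\|^2\leq C\omega'(c)$.
\end{Lem}
\begin{proof}
Let $c$ be a point of differentiability of $\omega$ with $\omega(c)\notin\QQ$. Let $p/q$ be a convergent of $\omega(c)$, and define $s$ by $\omega(s)=p/q$.

We work on a fixed slice. Let $\vartheta$ be a primitive of the measure induced by $\mu_c$, so that $\vartheta\circ F_c=\vartheta+\omega(c)$. Let $x_j=F_s^j(x_0)$. The numbers
\[\vartheta(x_{j+1})-\vartheta(x_j)-\omega(c)=\vartheta(F_sx_j)-\vartheta(F_cx_j),\qquad0\leq j<q,\]
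are all nonnegative or all nonpositive. Their sum is $p-q\omega(c)$, which has absolute value less than $1/q$. Hence $|\vartheta(x_j)-\vartheta(x_0)-jp/q|<1/q$ for $0\leq j\leq q$.

The points $x_j$ cut the circle into $q$ arcs, each of mass $1/q$ for $\mu_s$. By the last estimate, any three consecutive arcs have mass at least $1/q$ for $\mu_c$. The map $F_s$ permutes the arcs cyclically, so $F_s^j$ has bounded distortion on each arc for $j\leq q$. By \eqref{eq_xi}, the density $\rho_s$ varies by a bounded factor on any three consecutive arcs.

Summing over the arcs and integrating in $t$, we get $\int\rho_s\,d\mu_s\leq C\int\rho_s\,d\mu_c$. By \eqref{eq_Loewner},
\[\|\rho_s\|^2\leq C\,\frac{\omega(c)-\omega(s)}{c-s}.\]
Now let $q\to\infty$. Then $s\to c$ and $\mu_s\to\mu_c$, and the lemma follows.
\end{proof}

\begin{Pro}\label{Pro_density}
The density $\rho_c(\bx)$ exists for all $c$. It is positive and smooth in $(\bx,c)$.
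\end{Pro}
\begin{proof}
Since $\omega$ is increasing, Lemma \ref{Lem_L2} shows that $\rho$ is locally in $L^2$ as a function of $(\bx,c)$. Let $\psi\geq0$ be a smooth function of $c$ with compact support. For small $a\neq a'$, identity \eqref{eq_Loewner} gives
\[\int\psi(c)\,\frac{\omega(c+a)-\omega(c+a')}{a-a'}\,dc=\iint\psi(c)\,A(\bx,c+a,c+a')\,\rho_{c+a}\,\rho_{c+a'}\,d\bx\,dc.\]
The left side is a divided difference of the smooth function $a\mapsto\int\psi(c-a)\,\omega(c)\,dc$. So it extends smoothly to $a=a'$. The right side is continuous in $(a,a')$, because translations are continuous in $L^2$. Hence the right side is smooth in $(a,a')$.

Assume by induction that $\partial_c^j\rho\in L^2_{\mathrm{loc}}$ for $j<k$. Apply $\nabla_h^k$ in both $a$ and $a'$ at the origin. The result is bounded as $h\to0$. By the Leibniz rule for differences and the Cauchy--Schwarz inequality, it equals
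\[\iint\psi\,A(\bx,c,c)\,(\nabla_h^k\rho_c)^2+O\Big(1+\Big(\iint\psi\,(\nabla_h^k\rho_c)^2\Big)^{1/2}\Big).\]
As $A>0$, we conclude that $\partial_c^k\rho\in L^2_{\mathrm{loc}}$.

Let $R=\rho_I\,\partial_vI$ be the density on $\cU$ of the invariant measure $\int\mu_c\,dc$. We have shown that $\partial_v^kR\in L^2_{\mathrm{loc}}$ for all $k$. By invariance, $R(\Phi^tz)=R_0(z)/\Jac\Phi^t(z)$ for a function $R_0\in L^2_{\mathrm{loc}}$ on the slice $\{t=0\}$. Thus $\Jac\Phi^t\cdot(\partial_v^kR)\circ\Phi^t=L_tR_0$, with operators $L_t$ of the form considered in Lemma \ref{Lem_rot}. By that lemma and induction on $k$, the function $R_0$ is smooth.

So $\rho$ has a smooth representative. By continuity of $c\mapsto\mu_c$, this representative is the density of $\mu_c$ for every $c$. Its zero set on a leaf is closed and $\cH$-invariant. That set is empty by Lemma \ref{Lem_first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
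On the slice $\{t=0\}$ put $\vartheta(x,c)=\int_0^x\rho_c(s,0)\,ds$. By Proposition \ref{Pro_density}, $(\vartheta,c)$ are smooth coordinates. The maps $F_c$ and $K_c$ preserve the orientation and the measure $d\vartheta$. So they are rotations, by angles that depend smoothly on $c$. Letting $c'\to c$ in \eqref{eq_Loewner} gives $\omega'(c)>0$. In the coordinates $(\vartheta,\omega)\in\TT\times J$, the two maps have the form \eqref{eq_main}.

If $J=\RR$, the graphs $\Gamma_\omega$ tend to the two ends of the cylinder as $\omega\to\pm\infty$. Hence $\cA=\TT\times\RR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Proposition \ref{Pro_PB}, Theorem \ref{ThmB} applies with $J=\RR$. If $K$ has no periodic point, then the continuous function $\beta$ takes no rational value. So it is an irrational constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
The commutator of lifts of $F$ and $K$ to $\RR^2$ is an integer translation. Integrating the vertical displacements against a common invariant probability on $\TT^2$ shows that this translation is horizontal. Let $V(x,y)=(x,y+1)$. We have $FV=TVF$. So, after composing the lift of $K$ with a power of $V$, the lifts commute.

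Theorem \ref{ThmA} now gives coordinates $(\vartheta,\omega)$ on the cylinder in which $F=U_0$ and $K=T_\alpha$. The map $V$ raises the rotation number of $F$ by $1$, and it commutes with $K$. Hence $V(\vartheta,\omega)=(\vartheta+\phi(\omega),\omega+1)$ for a smooth function $\phi$. Choose a smooth $\psi$ with $\psi(\omega+1)-\psi(\omega)=\phi(\omega)$, and replace $\vartheta$ by $\vartheta-\psi(\omega)$. This does not change the form of $F$ and $K$, and $V$ becomes $(\vartheta,\omega+1)$. The conjugacy therefore descends to $\TT^2$.
\end{proof}

\appendix

\section{Periodic orbits}

The following version of the Poincar\'e--Birkhoff theorem is essentially known, see \cite{LC}. We include a proof for the infinite cylinder.

\begin{Pro}\label{Pro_PB}
A twist map with the intersection property has points of every type $(p,q)$.
\end{Pro}
\begin{proof}
Suppose that there is no point of type $(p,q)$. Among sequences with $u_{n+q}=u_n+p$, a subsolution and a supersolution can always be put in order by adding an integer to one of them. By Lemma \ref{Lem_sub}, they cannot both exist. Assume that there is no supersolution. The other case is symmetric.

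Let $\Sigma=\{\pi G=\pi\}$. It is compact modulo $T$ and meets every vertical line. For $z\in\Sigma$, extend the sequence $(\pi F^nz)_{0\leq n\leq q}$ periodically. Then $\Delta_n=0$ for $0<n<q$, and $\Delta_0$ is the height of $z$ minus the height of $Gz$. So $Gz$ lies strictly below $z$.

Among the orbit segments from $x$ to $x+p$ there is a least one. To find it, start the iteration of Lemma \ref{Lem_sub} from a subsolution that lies below all of them. Such a subsolution is obtained from a sequence with rapidly growing increments, by translating it down and then raising its end points to $x$ and $x+p$. The least segment has the smallest $u_1$ and the smallest $u_{q-1}$. It therefore starts at the lowest point of $\Sigma$ over $x$, and it ends at the highest point of $G(\Sigma)$ over $x$.

Thus $\Sigma$ lies strictly above $G(\Sigma)$ on every vertical line, and there is a continuous periodic graph $\Gamma$ strictly between them. On $\Gamma$ we have both $\pi G<\pi$ and $\pi G^{-1}<\pi$. Hence $F^q(\Gamma)\cap\Gamma=\emptyset$ in the cylinder.

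Suppose that $F^q(\Gamma)$ is below $\Gamma$, and otherwise replace $F$ by $F^{-1}$. Choose vertical translates $\Gamma_0<\dots<\Gamma_{q-1}=\Gamma$, all lying above $F^q(\Gamma)$. Let $O_j$ be the open region below $\Gamma_j$, and put $O=\bigcup_{j<q}F^j(O_j)$. Then $F(\overline O)\subset O$. Take a smooth function equal to $0$ on $F(\overline O)$ and to $1$ outside $O$. A regular level set with value in $(0,1)$ separates the two ends of the cylinder, so it contains a homotopically nontrivial circle. This circle lies in $O\setminus F(\overline O)$, and it is therefore disjoint from its image. This contradicts the intersection property.
\end{proof}

\section{Regularity along rotating directions}

In the setting of Section \ref{sec_red}, let $V_t$ be the vector field on the slice $\{t=0\}$ obtained by pulling back $\partial_v$ by $\Phi^t$. Then $(\partial_v^k\varphi)\circ\Phi^t=V_t^k(\varphi\circ\Phi^t)$.

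\begin{Lem}\label{Lem_rot}
Let $L_t$, $0\leq t\leq1$, be a smooth family of differential operators on an open subset of the slice, equal to $V_t^k$ up to terms of lower order. Let $s\in\{2,\infty\}$ and $\varphi\in W^{k-1,s}_{\mathrm{loc}}$. Suppose that the distribution $L_t\varphi(z)$ is a function of $(z,t)$, and that $\int_0^1|L_t\varphi|\,dt\in L^s_{\mathrm{loc}}$. Then $\varphi\in W^{k,s}_{\mathrm{loc}}$.
\end{Lem}
\begin{proof}
Since $[X,\partial_v]=-\partial_x-g_v\partial_v$, the vectors $V_t(z)$ and $\partial_tV_t(z)$ are linearly independent. So $V_t(z)$ takes infinitely many directions as $t$ varies. The coefficients of order $k$ in $L_t$ are nonzero multiples of the monomials of degree $k$ in the two components of $V_t(z)$. They are therefore linearly independent functions of $t$.

Inverting their Gram matrix in $L^2(0,1)$, we obtain for each multi-index $\iota$ with $|\iota|=k$ a smooth function $\theta_\iota(z,t)$ such that
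\[\partial^\iota=\int_0^1\theta_\iota(\cdot,t)\,L_t\,dt+(\text{an operator of order less than }k).\]
We apply this identity to $\varphi$ in the sense of distributions.
\end{proof}

\end{document}
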